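# Explicit Graph Property Testers with Optimal Randomness

Claude

*Autonomous unpublished manuscript*

## Abstract

A tester for a property of dense $n$-vertex graphs typically inspects $q$ random vertices, at a cost of $q\log n$ random bits. Goldreich and Sheffet showed by a non-constructive argument that $2\log n+O(1)$ bits suffice, and that the leading term cannot be lowered.

We give an explicit construction with the same leading term. It is a single generator that outputs the $q$ vertices in time $\mathrm{poly}(q,\log n)$ and works for every property and every input graph. We obtain the following results.

1. The distribution of a random induced $q$-vertex subgraph can be reproduced, up to any fixed statistical distance, from $2\log n+q^{2+o(1)}$ bits.
2. Every $Q$-query tester can be replaced by one that draws its vertices from our generator and uses $2\log n+Q^{1+o(1)}$ bits. It still makes $Q$ queries, and it keeps one-sided error.
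3. The same holds for $r$-uniform hypergraphs, with the optimal leading term $r\log n$.

The generator picks $r$-wise independent vertices and moves each of them along a short walk in an expander. The amount of independence is thus determined by the arity of the input, whatever the number of vertices that the tester inspects.

## 1 Introduction

Property testing asks how little of an object we must read to distinguish objects that have a property from objects that are far from having it. In the dense graph model of Goldreich, Goldwasser and Ron [GGR98], the tester queries entries of the adjacency matrix of a graph on $[n]$. A graph is *$\epsilon$-far* from a property if more than $\epsilon n^2$ pairs must be changed to obtain the property. Many properties can be tested with a number of queries that depends only on $\epsilon$. They include all partition properties [GGR98] and all hereditary properties [AS08].

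Testers in this model follow a common pattern, and Goldreich and Trevisan [GT03] showed that this is no loss of generality.

**Step (I):** Draw $q$ vertices uniformly at random.

**Step (II):** Query some pairs among these vertices, and decide according to the answers.

Step (II) has a cost independent of $n$, but Step (I) needs $q\log n$ random bits. The factor $q$ grows with $1/\epsilon$. For testers based on the regularity lemma, it is enormous.

Goldreich and Sheffet [GS10] began the systematic study of the randomness used by testers. They proved that $2\log n+O(1)$ bits suffice for any graph property, and that natural properties need $2\log n-O(1)$ bits when the number of queries is constant. Their upper bound takes a union bound over all $n$-vertex graphs. It shows that a good table of $O(n^2)$ samples exists, but gives no efficient way to compute one. They also gave explicit testers for bipartiteness, by adapting the analysis of that particular problem to limited independence.

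This leaves the following question. *Can Step (I) be carried out explicitly, for all properties, with $2\log n+O_q(1)$ random bits?* To our knowledge this was open even with any absolute constant in place of $2$.

We show that it can, in a more general setting. An *input of arity $r$* is a function $f:[n]^r\to\Sigma$, where $\Sigma$ is a finite alphabet. Graphs have arity $2$, and $r$-uniform hypergraphs have arity $r$.

A *$(q,Q)$-sampling algorithm* is given vertices $v_1,\dots,v_q\in[n]$. If they are not distinct, it returns a fixed default value. Otherwise it makes at most $Q$ adaptive queries of the form $f(v_{i_1},\dots,v_{i_r})$ and returns an output. The indices $i_1,\dots,i_r$ and the output may depend on earlier answers and on private coins, but not on the names $v_i$.

**Theorem 1.1.** *Fix $r\ge2$, an alphabet $\Sigma$ and a constant $\gamma\in(0,1/2)$. For all $n,q\ge 2$ and $Q\ge1$ there is a map $\mathrm{Gen}:\{0,1\}^s\to[n]^q$ such that:*

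1. *The seed length satisfies $s\le r\log n+Q\cdot 2^{O(\sqrt{\log q})}$.*
2. *The map is computable deterministically in time $\mathrm{poly}(q,Q,\log n)$.*
3. *For every $(q,Q)$-sampling algorithm and every input $f:[n]^r\to\Sigma$, replacing independent uniform vertices by the output of $\mathrm{Gen}$ on a uniform seed changes the output distribution by at most $\gamma$ in total variation distance.*

**Implications of Theorem 1.1:** Take $r=2$ and $Q=\binom q2$. We obtain an explicit list of $O_q(n^2)$ tuples such that, in *every* graph on $[n]$, a random tuple from the list induces nearly the same distribution of labelled subgraphs as $q$ random vertices.

Any tester that follows Steps (I) and (II) can use this list, with its decision rule unchanged. In particular, the testers for partition properties [GGR98] and hereditary properties [AS08] run with $2\log n+O_\epsilon(1)$ bits. The testers for hereditary properties of $r$-uniform hypergraphs [RS09] run with $r\log n+O_\epsilon(1)$ bits. Since the theorem preserves the whole output distribution, it also applies to tolerant testers and to estimators of graph parameters.

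The next theorem covers testers that are not given in this form. A *testing problem* is a pair of disjoint sets of inputs, Yes and No, each closed under permutations of $[n]$. A tester has *error $\alpha$* if it answers correctly on every such input with probability at least $1-\alpha$. It is *one-sided* if it always accepts inputs in Yes.

**Theorem 1.2.** *Fix $r\ge2$, $\Sigma$ and $\gamma>0$. Suppose that a testing problem has a $Q$-query tester $T$ with error $\alpha$, using any number of random bits. Then it has a $Q$-query tester with error $\alpha+\gamma$ that uses at most*
$$r\log n+Q\cdot2^{O(\sqrt{\log (2Q)})}$$
*random bits in total. The new tester is one-sided if $T$ is. It generates its vertices in time $\mathrm{poly}(Q,\log n)$, by a procedure that does not depend on $T$.*

In Theorem 1.2, the internal coins of $T$ are replaced by a list of decision trees. The size of this list is bounded independently of $n$, and the list is extracted from $T$ before the input is seen. We do not claim that the extraction is efficient for an arbitrary $T$. It is unnecessary when $T$ uses randomness only in Step (I).

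Both terms in our seed length are essentially necessary. The first part of the next statement is due to [GS10].

**Proposition 1.3.**

1. *Suppose that the empty $r$-uniform hypergraph is in Yes, and that every hypergraph with at least $(1-c)\binom nr$ edges is in No, for a constant $c>0$. Then every $Q$-query tester with error below $1/2$ uses at least $r\log n-\log Q-O(1)$ random bits.*
2. *Let $r=2$, $\gamma=1/4$, $q=2Q$ and $n=20Q^2$. Every map satisfying part (3) of Theorem 1.1 has $s\ge Q$.*

Part (1) applies, for example, to bipartiteness and triangle-freeness. For these properties and a constant number of queries, Theorem 1.2 is optimal up to an additive constant. Part (2) shows that the term $Q^{1+o(1)}$ cannot be reduced to $o(Q)$ in a generator that serves all sampling algorithms.

**Perspective:** Several of our ingredients have appeared elsewhere. Expander neighbourhoods were used as samplers by Goldreich and Wigderson [GW97]. Kohayakawa, Rödl and Thoma [KRT03] showed that quasirandomness can be checked by examining codegrees only along the edges of an expander. Fox, Lovász and Zhao [FLZ19] used this idea to approximate subgraph counts deterministically in quadratic time. Those algorithms read the graph and compute a decomposition adapted to it. Our samples are fixed without looking at the graph.

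Lowering the arity of a test by the Cauchy–Schwarz inequality goes back to Babai, Nisan and Szegedy [BNS92]. Our induction is close in spirit to Viola's analysis of sums of small-bias generators [Vio09]. Haramaty, Lee and Viola [HLV18] combined bounded independence with noise to fool products of functions on disjoint sets of variables. Our factors overlap arbitrarily, and our perturbation uses a number of bits independent of $n$.

**Our Techniques:** The event that a sampling algorithm sees a given sequence of answers is a product of functions, each depending on at most $r$ of the vertices. We call such a function an *$r$-local product*.

Consider graphs first. We pick pairwise independent *centres* $x_1,\dots,x_q$, and let $v_i$ be the endpoint of a short expander walk from $x_i$. Once the centres are fixed, the vertices $v_i$ are independent, so we can replace them by uniform vertices one at a time.

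To bound the effect of replacing $v_1$, we square the error and drop every factor that does not involve $v_1$. What remains is a product of codegrees, the $j$-th of which is measured on the possible endpoints of the walk from $x_j$. Each of these is close to the true codegree, because $x_j$ is independent of $x_1$. We never need the joint distribution of three centres. For arity $r$, the same step leaves an $(r-1)$-local product and $(r-1)$-wise independent centres, and we use induction.

This gives the optimal dependence on $n$ (Section 3). We then generate the $q$ walks by composing the construction with itself along a tree, as is common in pseudorandomness [INW94]. This reduces the additive term (Section 4). Section 5 applies the generator to testers.

## 2 Notations and Preliminaries

Logarithms are to base $2$. Throughout, $r\ge 2$ is fixed. Hidden constants may depend on $r$, $|\Sigma|$ and $\gamma$, but not on the error parameter $\eta\in(0,1/2)$. For a signed measure $\xi$ and a function $g$ on a finite set, we write $\xi(g)=\sum_v\xi(v)g(v)$.

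**Definition 2.1.** Let $V$ and $I$ be finite sets. A function $F:V^I\to[-1,1]$ is a *$k$-local product* if
$$F(v)=\prod_{S\subseteq I,\ |S|\le k}F_S(v_S)$$
for some functions $F_S:V^S\to[-1,1]$. In particular, a $0$-local product is a constant.

A distribution on $V^I$ has *error $\eta$* if, for every $r$-local product $F$, the expectation of $F$ under it is within $\eta$ of the expectation under the uniform distribution. The error of a generator is the error of its output on a uniform seed.

**Observation 2.2.** *Let $F$ be an $r$-local product.*

1. *Fixing some coordinates of $F$ leaves an $r$-local product of the other coordinates.*
2. *Suppose that each $v_i$ is a function of just one of the variables $w_1,\dots,w_t$. Then $F(v)$ is an $r$-local product of $w_1,\dots,w_t$.*

*Proof.* In both cases each factor depends on at most $r$ of the new variables. Multiply together the factors that depend on the same set of variables. ∎

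Random variables with values in $V$ are *$k$-wise uniform* if any $k$ or fewer of them are independent and uniform. For $k=0$ this is no condition.

Identify $\{0,1\}^m$ with the field $\mathbb F_{2^m}$, which can be constructed deterministically in time $\mathrm{poly}(m)$ [Sho90]. The values of a uniformly random polynomial of degree less than $r$ at distinct points are $r$-wise uniform. Such a polynomial is specified by $rm$ bits.

We use the following explicit expanders.

**Theorem 2.3** (Margulis; Gabber and Galil; see [HLW06, Section 8]). *For every $M$ there is an $8$-regular undirected multigraph on $\mathbb Z_M\times\mathbb Z_M$ whose adjacency eigenvalues, apart from the largest, have absolute value at most $5\sqrt2$. The neighbours of a vertex are computable in time $\mathrm{polylog}(M)$.*

For even $m$, take $M=2^{m/2}$ and regard this as a graph on $V=\{0,1\}^m$. For $a\in\{0,1\}^{3\ell}$, let $\mathrm{Walk}(x,a)$ be the endpoint of the $\ell$-step walk from $x$ described by $a$. Let $\mu_x$ be the distribution of $\mathrm{Walk}(x,a)$ for uniform $a$, and let $\mu$ be the uniform distribution on $V$. Since $5\sqrt2/8<0.9$, setting $\lambda=0.9^{\ell}$ gives
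$$\mathbb E_{x\sim\mu}\big[(\mu_x(g)-\mu(g))^2\big]\le\lambda^2\qquad\text{for every } g:V\to[-1,1].\tag{1}$$

## 3 A Basic Generator for Local Products

In this section $V=\{0,1\}^m$, where $m$ is even and $2^m\ge q\ge 2$. Fix distinct field elements $p_1,\dots,p_q$. Let $\ell=\ell(q,\eta)$ be the smallest even integer for which
$$\lambda=0.9^{\ell}\le\Big(\frac{\eta}{5q^2}\Big)^{2^{r-1}}.\tag{2}$$
Note that $\ell=O(\log(q/\eta))$, independently of $m$.

> **Algorithm 1:** $\mathrm{Basic}(q,m,\eta)$
>
> The seed is a polynomial $h$ of degree less than $r$ over $\mathbb F_{2^m}$, together with strings $a_1,\dots,a_q\in\{0,1\}^{3\ell}$.
>
> 1. For each $i\in[q]$, compute the centre $x_i\leftarrow h(p_i)$.
> 2. For each $i\in[q]$, set $v_i\leftarrow\mathrm{Walk}(x_i,a_i)$.
> 3. Return $(v_1,\dots,v_q)$.

**Lemma 3.1.** *Algorithm 1 has seed length $rm+3q\,\ell(q,\eta)$ and error $\eta$.*

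We prove a stronger statement that is suited to induction. Given centres $x=(x_i)_{i\in I}$ and a set $J\subseteq I$, define a product distribution on $V^I$ by
$$\nu^x_{I,J}=\bigotimes_{i\in J}\mu_{x_i}\ \otimes\bigotimes_{i\in I\setminus J}\mu .$$
The coordinates in $J$ are produced by walks, and the others are uniform. In particular, $\nu^x_{I,\emptyset}=\mu^I$. Define
$$e_0=0,\qquad e_k=q\sqrt{4e_{k-1}+\lambda^2}\quad\text{for } k\ge1.$$

**Claim 3.2.** *Let $k\ge0$, $|I|\le q$ and $J\subseteq I$. If the centres $(x_i)_{i\in I}$ are $k$-wise uniform, then every $k$-local product $F$ on $V^I$ satisfies*
$$\mathbb E_x\big|\nu^x_{I,J}(F)-\mu^I(F)\big|\le e_k .$$

*Proof.* We use induction on $k$. For $k=0$ the function $F$ is constant, and the left-hand side is $0$.

Let $k\ge1$. We pass from $J$ to $\emptyset$ by removing one index at a time, which takes at most $q$ steps. By the triangle inequality and Jensen's inequality, it is enough to prove the following for every $J\subseteq I$ and every $i\in J$:
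$$\mathbb E_x[D^2]\le4e_{k-1}+\lambda^2,\qquad\text{where } D=\nu^x_{I,J}(F)-\nu^x_{I,J\setminus\{i\}}(F).\tag{3}$$

Let $I'=I\setminus\{i\}$, and write a point of $V^I$ as $(v,y)$ with $v\in V$ and $y\in V^{I'}$. Write
$$F(v,y)=A(v,y)\,B(y),$$
where $A$ is the product of the factors $F_S$ with $i\in S$, and $B$ is the product of the remaining factors. Put
$$\xi=\mu_{x_i}-\mu,\qquad \nu=\nu^x_{I',J\setminus\{i\}}.$$
The signed measure $\xi$ depends only on $x_i$, and $\sum_v|\xi(v)|\le2$. We have
$$D=\mathbb E_{y\sim\nu}\Big[B(y)\sum_v\xi(v)A(v,y)\Big].$$
Since $|B|\le1$, the Cauchy–Schwarz inequality gives
$$D^2\le\mathbb E_{y\sim\nu}\Big[\Big(\sum_v\xi(v)A(v,y)\Big)^2\Big]=\sum_{v,v'}\xi(v)\xi(v')\,\nu(H_{v,v'}),\tag{4}$$
where $H_{v,v'}(y)=A(v,y)A(v',y)$.

Every factor of $A$ is indexed by a set that contains $i$. So for fixed $v$ and $v'$, the function $H_{v,v'}$ is a $(k-1)$-local product on $V^{I'}$. It does not depend on the centres. Conditioned on any value of $x_i$, the centres $(x_j)_{j\in I'}$ are $(k-1)$-wise uniform. The induction hypothesis therefore gives
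$$\mathbb E\Big[\,\big|\nu(H_{v,v'})-\mu^{I'}(H_{v,v'})\big|\ \Big|\ x_i\Big]\le e_{k-1}\qquad\text{for all }v,v'.$$

Now take the expectation of (4) conditioned on $x_i$. This conditioning fixes $\xi$, and $\sum_{v,v'}|\xi(v)\xi(v')|\le4$. Hence
$$
\begin{aligned}
\mathbb E[D^2\mid x_i]&\le4e_{k-1}+\sum_{v,v'}\xi(v)\xi(v')\,\mu^{I'}(H_{v,v'})\\
&=4e_{k-1}+\mathbb E_{y\sim\mu^{I'}}\Big[\big(\mu_{x_i}(A(\cdot,y))-\mu(A(\cdot,y))\big)^2\Big].
\end{aligned}
$$
Finally, average over $x_i$, which is uniform. For each fixed $y$, inequality (1) with $g=A(\cdot,y)$ bounds the average of the square by $\lambda^2$. This proves (3). ∎

**Claim 3.3.** *For every $k\ge1$ we have $e_k\le5q^2\lambda^{2^{1-k}}$.*

*Proof.* We have $e_1=q\lambda$. For $k\ge2$, induction and $\lambda\le1$ give
$$e_k\le q\sqrt{20q^2\lambda^{2^{2-k}}+\lambda^2}\le\sqrt{21}\,q^2\lambda^{2^{1-k}}.\qquad∎$$

*Proof of Lemma 3.1.* The seed length is immediate. The centres are $r$-wise uniform, and given the centres, the output has distribution $\nu^x_{[q],[q]}$. By Claim 3.2 the error is at most $e_r$. By Claim 3.3 and (2), this is at most $\eta$. ∎

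## 4 Shortening the Seed

For a $Q$-query tester we will need $q=O(Q)$ and $\eta=2^{-\Theta(Q)}$. The walks in Algorithm 1 then cost $O(Q^2)$ bits. We now reduce this cost.

Once the centres are fixed, the test is an $r$-local product of the short strings $a_1,\dots,a_q$. For these strings we can use a second generator, which has a worse dependence on the alphabet but a better dependence on $q$.

**Lemma 4.1.** *For all $q\ge2$, $b\ge1$ and $\eta\in(0,1/2)$, there is a generator for $(\{0,1\}^b)^q$ with error $\eta$ and seed length*
$$2^{O(\sqrt{\log q})}\cdot\big(b+\log(1/\eta)\big).$$
*It is computable in time $\mathrm{poly}(q,b,\log(1/\eta))$.*

**Parameters:** Let $L=\lceil\sqrt{\log q}\,\rceil$ and $t=2^L$, so that $q\le t^L\le q^4$. Put $\eta'=\eta/q^4$ and $\ell'=\ell(t,\eta')$. Let $s_0$ be the smallest even integer that is at least $\max(b,L)$, and set
$$s_j=r\,s_{j-1}+3t\ell'\qquad\text{for } 1\le j\le L.$$
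Every $s_j$ is even and satisfies $2^{s_j}\ge t$. Thus $\mathrm{Basic}(t,s_{j-1},\eta')$ is defined, and its seed length is $s_j$.

> **Algorithm 2:** $\mathrm{Tree}(j,w)$, where $w\in\{0,1\}^{s_j}$
>
> 1. If $j=0$, return $w$.
> 2. Run $\mathrm{Basic}(t,s_{j-1},\eta')$ on the seed $w$, obtaining $(w_1,\dots,w_t)$.
> 3. Return the concatenation of $\mathrm{Tree}(j-1,w_1),\dots,\mathrm{Tree}(j-1,w_t)$.

The output of $\mathrm{Tree}(j,\cdot)$ has $t^j$ coordinates, each in $\{0,1\}^{s_0}$.

**Claim 4.2.** *The generator $\mathrm{Tree}(j,\cdot)$ has error $\delta_j=\eta'(t^j-1)/(t-1)$.*

*Proof.* For $j=0$ the output is uniform. Let $j\ge1$, and let $F$ be an $r$-local product of the output.

By part (2) of Observation 2.2, $F$ is an $r$-local product of $w_1,\dots,w_t$. By Lemma 3.1, making these strings independent and uniform changes its expectation by at most $\eta'$.

The $t$ output blocks are now independent, and we replace them by uniform blocks one at a time. For any fixed values of the other blocks, $F$ is an $r$-local product of the current block, by part (1) of Observation 2.2. Each replacement therefore costs at most $\delta_{j-1}$. The total is at most $\eta'+t\delta_{j-1}=\delta_j$. ∎

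*Proof of Lemma 4.1.* Run $\mathrm{Tree}(L,\cdot)$, keep the first $q$ coordinates, and keep the first $b$ bits of each. By Claim 4.2 and Observation 2.2, the error is at most $\eta't^L\le\eta$. The seed length is
$$s_L\le r^L(s_0+3t\ell').$$
Here $r^L$ and $t$ are $2^{O(\sqrt{\log q})}$, while $s_0\le b+L+1$ and $\ell'=O(\log q+\log(1/\eta))$. This gives the stated bound. The recursion has at most $q^4$ leaves, so the running time is polynomial. ∎

We now combine the two generators and remove the restriction on the size of the vertex set.

**Theorem 4.3.** *For all $n,q\ge2$ and $\eta\in(0,1/2)$, there is a generator for $[n]^q$ with error $\eta$ and seed length at most*
$$r\log n+2^{O(\sqrt{\log q})}\cdot\log(1/\eta).$$
*It is computable in time $\mathrm{poly}(q,\log n,\log(1/\eta))$.*

*Proof.* Let $m$ be the smallest even integer with $2^m\ge3nq/\eta$, and let $\ell=\ell(q,\eta/3)$. Run $\mathrm{Basic}(q,m,\eta/3)$ with two changes.

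- Produce $(a_1,\dots,a_q)$ by Lemma 4.1, with $b=3\ell$ and error $\eta/3$, from a seed independent of $h$.
- Read each output $v_i$ as an integer, and return $1+(v_i\bmod n)$.

Let $F$ be an $r$-local product on $[n]^q$. We move to the uniform distribution in three steps.

First, for every fixed $h$, the value of $F$ is an $r$-local product of $a_1,\dots,a_q$, by Observation 2.2. Making these strings independent and uniform therefore costs at most $\eta/3$.

Second, $F$ is an $r$-local product of $v_1,\dots,v_q\in\{0,1\}^m$. By Lemma 3.1, making these independent and uniform costs at most $\eta/3$.

Third, each residue of a uniform $m$-bit integer has probability within $2^{-m}$ of $1/n$. So the distribution of the $q$ residues is within $\ell_1$-distance $qn2^{-m}\le\eta/3$ of uniform. Since $|F|\le1$, this step also costs at most $\eta/3$.

The polynomial $h$ takes $rm=r\log n+O(\log(q/\eta))$ bits. Since $b=O(\log(q/\eta))$, the seed for the walks takes $2^{O(\sqrt{\log q})}\log(1/\eta)$ bits. ∎

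## 5 From Local Products to Arbitrary Testers

*Proof of Theorem 1.1.* Let $\mathrm{Gen}$ be the generator of Theorem 4.3 with $\eta=\gamma|\Sigma|^{-Q}$. Parts (1) and (2) follow at once.

For part (3), fix the input $f$ and the private coins of the algorithm. We may assume that the algorithm makes exactly $Q$ queries. Each answer sequence $\sigma\in\Sigma^Q$ determines the index tuples $I_1,\dots,I_Q\in[q]^r$ that are queried along it. The event that the vertices are distinct and the answers are $\sigma$ has the indicator
$$F_\sigma(v)=\prod_{i<i'}\mathbf 1[v_i\ne v_{i'}]\cdot\prod_{j=1}^Q\mathbf 1[f(v_{I_j})=\sigma_j].$$
This is an $r$-local product, because $r\ge2$. So using $\mathrm{Gen}$ changes the probability of each such event by at most $\eta$.

These events are disjoint. The only remaining event is that two vertices coincide, and its probability changes by at most $|\Sigma|^Q\eta$. The output is determined by which of these events occurs. Its distribution therefore changes by at most $|\Sigma|^Q\eta=\gamma$ in total variation distance. Averaging over the private coins completes the proof. ∎

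For an arbitrary tester we need a normal form. It combines the random relabelling argument of [GT03] with the standard reduction of the number of coins [New91, GS10]. We include its proof in Appendix A.

**Lemma 5.1.** *Let $T$ be a $Q$-query tester with error $\alpha$ for a testing problem. Let $q=\min(rQ,n)$, and let $\beta>0$ be a constant. There is a $(q,Q)$-sampling algorithm with $O(\log(2Q))$ private coins that has error at most $\alpha+\beta$ when it is given a uniformly random tuple of distinct vertices. If $T$ is one-sided, this algorithm accepts every input in Yes, for every tuple of distinct vertices and all values of its coins.*

*Proof of Theorem 1.2.* We may assume that $\gamma<1/2$. Apply Lemma 5.1 with $\beta=\gamma/3$, and let the default value of the sampling algorithm be "accept". There are two cases.

*Case 1: $n\ge(rQ)^2/\beta$.* Here $q=rQ$. Independent uniform vertices fail to be distinct with probability at most $q^2/(2n)\le\beta$. Conditioned on being distinct, they form a uniformly random tuple of distinct vertices. So on independent uniform vertices the error is at most $\alpha+2\beta$. Now draw the vertices from Theorem 1.1, with distance parameter $\beta$. The error becomes at most $\alpha+3\beta$, and the number of bits is as claimed.

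*Case 2: $n<(rQ)^2/\beta$.* Let $N\le n^q$ be the number of $q$-tuples of distinct vertices. Draw an integer with $\lceil\log(N/\beta)\rceil=O(Q\log(2Q))$ random bits, reduce it modulo $N$, and take the tuple with that lexicographic rank. This tuple is within distance $\beta$ of uniform, so the error is at most $\alpha+2\beta$.

In both cases the algorithm makes at most $Q$ queries. If $T$ is one-sided, then an input in Yes is accepted for every tuple, whether or not its vertices are distinct. ∎

## Appendix

### A Proof of Lemma 5.1

We may assume that $T$ stops after at most $Q$ queries on every oracle. For a permutation $\pi$ of $[n]$, write
$$f^\pi(u_1,\dots,u_r)=f(\pi(u_1),\dots,\pi(u_r)).$$

Fix a coin sequence $\omega$ of $T$, and define a sampling algorithm $A_\omega$ with no private coins as follows. It runs $T$ with coins $\omega$, replacing the $i$-th distinct element of $[n]$ that appears in the queries of $T$ by $v_i$. At most $q$ distinct elements appear.

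Suppose that $(v_1,\dots,v_q)$ is a uniformly random tuple of distinct vertices. Then $A_\omega$ on $f$ has the same output distribution as $T$ with coins $\omega$ on $f^\pi$, for a uniformly random $\pi$. To see this, reveal $\pi(u)$ when $u$ first appears in a query. At that moment $\pi(u)$ is uniform among the values not yet used, as is the next $v_i$.

The sets Yes and No are closed under permutations. Hence, for a random $\omega$, the algorithm $A_\omega$ has error at most $\alpha$. If $T$ is one-sided, then every $A_\omega$ accepts every input in Yes on every tuple of distinct vertices.

On distinct vertices, the output of $A_\omega$ depends only on $\omega$ and on the induced input $g:[q]^r\to\Sigma$, given by $g(i_1,\dots,i_r)=f(v_{i_1},\dots,v_{i_r})$. There are at most $|\Sigma|^{q^r}$ choices for $g$.

Draw $K$ independent coin sequences. For a fixed $g$, Hoeffding's inequality shows that the fraction of these sequences that accept differs from the acceptance probability by more than $\beta$ with probability at most $2e^{-2\beta^2K}$. By a union bound, for some power of two $K=O(q^r)$ there is a list $\omega_1,\dots,\omega_K$ that is accurate to within $\beta$ for every $g$.

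The required algorithm picks $j\in[K]$ using $\log K=O(\log(2Q))$ coins, and runs $A_{\omega_j}$. It is described by $K$ decision trees of depth at most $Q$, whose queries are indexed by $[q]^r$. ∎

### B Proof of Proposition 1.3

**Part (1).** Suppose that the tester uses $R$ random bits. Over all its coin sequences, it queries at most $2^RQ$ potential edges of the empty hypergraph. Let $G$ be the hypergraph that contains all the other potential edges. For every coin sequence, the tester behaves on $G$ exactly as it does on the empty hypergraph. So it accepts $G$ with probability above $1/2$, and $G$ is not in No. Therefore $2^RQ>c\binom nr$, which gives the bound.

**Part (2).** Let the input be the complete bipartite graph with two sides of size $n/2$. Consider the algorithm that queries the pairs $(v_{2j-1},v_{2j})$ for $j\in[Q]$ and outputs the $Q$ answers. Its default value is $\perp$.

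For independent uniform vertices, the adjacencies of these $Q$ pairs are independent fair bits. So each string is output with probability at most $2^{-Q}$, and $\perp$ is output with probability at most $q^2/(2n)=1/10$.

Under the generator, the output always lies in a set of at most $2^s$ values. Under uniform vertices, this set has probability at most $2^{s-Q}+1/10$, and this probability must be at least $3/4$. Thus $2^{s-Q}>1/2$. Since $s$ is an integer, $s\ge Q$. ∎
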